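\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,url}

\newcommand{\BA}{{\mathbb A}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BG}{{\mathbb G}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sX}{{\mathscr X}}
\newcommand{\sZ}{{\mathscr Z}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tK}{\widetilde K}
\newcommand{\tM}{\widetilde M}
\newcommand{\MMor}{\underline{\operatorname{Mor}}}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\DeclareMathOperator{\Coeq}{Coeq}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\id}{id}
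\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\red}{red}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Drinfeld's theorems on $\Sigma'$ and $\Sigma''$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the five theorems of Drinfeld's article ``Prismatization''. They concern the stacks of categories $\Sigma'$ and $\Sigma''$, which refine the prismatization of $\Spf\BZ_p$.

The geometric statements are deduced from one flat cover by a formal plane, with no computation of the reduced substacks. The categorical ones are deduced from unique factorization of Frobenius-semilinear maps.
\end{abstract}

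\maketitle
\tableofcontents

\section{Introduction}
Fix a prime $p$.

In \cite{D} V.~Drinfeld attached to $\Spf\BZ_p$ a stack of groupoids $\Sigma$ and two stacks of categories $\Sigma'$, $\Sigma''$. Their underlying stacks of groupoids are now called the prismatization, the filtered prismatization, and the syntomification of $\BZ_p$, see \cite{Bh}. The central result of \cite{D} is that $\Sigma'$ and $\Sigma''$ are formal stacks and that the gluing which produces $\Sigma''$ from $\Sigma'$ is well behaved. It is spread over five theorems, which we collect in Theorem~\ref{t:main} and prove starting from the definitions.

\subsection{Recollections}

\subsubsection{Conventions}
All test schemes are $p$-nilpotent (our stacks have no other points). Sheaves, exactness, and the word ``locally'' refer to the fpqc topology. Elements of a group scheme are its points with values in a variable scheme.

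\subsubsection{C-stacks}
A \emph{c-stack} is a stack of categories. Discarding the non-invertible arrows of a c-stack $\sX$ gives a stack of groupoids $\sX^{\rm g}$. One calls $\sX$ \emph{pre-algebraic} (resp.~\emph{$\MMor$-affine}) if for all $S$ and $x_1,x_2\in\sX(S)$ the sheaf $\MMor(x_1,x_2)$ is a scheme (resp.~a scheme affine over $S$). A pre-algebraic c-stack is \emph{algebraic} if it has a faithfully flat cover by a scheme, not necessarily of finite type. A morphism is algebraic if all its base changes to schemes are algebraic c-stacks.

Let $\sX_{\red}$ be the smallest closed substack containing all field-valued points, and let $\sX_n$ be its $n$-th infinitesimal neighborhood. One calls $\sX$ \emph{strongly adic} if each $\sX_n$ is algebraic, $\sX=\varinjlim\sX_n$, and the ideal of $\sX_{\red}$ in each $\sX_n$ is finitely generated. This is stronger than being a \emph{formal} c-stack, i.e., a union of a sequence of nilpotent thickenings of algebraic c-stacks.

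\subsubsection{$W$-modules}
Over a base $S$, let $W$ be the ring scheme of $p$-typical Witt vectors and $K:=\Ker(F:W\to W)$. A \emph{$W$-module} is a commutative affine group $S$-scheme with a $W$-action. It is \emph{invertible} if it is locally isomorphic to $W$. An additive map $f$ is \emph{$F^n$-linear} if $f(am)=F^n(a)f(m)$. A $W$-module $M$ is \emph{admissible} if there is an exact sequence
\begin{equation}\label{e:adm}
0\to M_0\to M\overset{\pi}\longrightarrow P\to 0
\end{equation}
with $M_0$ locally isomorphic to $K$, $P$ invertible, and $\pi$ an $F$-linear map.\footnote{The module $M'$ of \cite{D} is $P$ with $W$ acting through $F$. The two formulations agree because $F$ identifies $W/K$ with $W$, see Lemma~\ref{l:flat}.} A linear map $\xi:M\to W$ is \emph{primitive} if on each fiber of $M\to S$ the zeroth Witt coordinate of $\xi$ vanishes at all points, while the first one is nonzero at some point.

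\subsubsection{The three stacks}
The objects of $\Sigma'(S)$ are pairs $(M,\xi)$ with $M$ admissible and $\xi$ primitive; the morphisms are linear maps over $W$. The pairs with $M$ invertible form $\Sigma(S)$, and $j_+:\Sigma\to\Sigma'$ is the inclusion. One defines $F':\Sigma'\to\Sigma$ and $j_-:\Sigma\to\Sigma'$ by
\[
F'(M,\xi)=(P,\eta),\ \text{ where }\eta\pi=F\xi;\qquad
j_-(P,\eta)=(P\times_{\eta,W,F}W\to W).
\]
These definitions are justified in \S\ref{ss:first}. The Frobenius $F:\Sigma\to\Sigma$ is $F'j_+$. Finally, $\Sigma''$ is the sheafification of
\begin{equation}\label{e:coeq}
S\mapsto\Coeq\bigl(\Sigma(S)\overset{j_+}{\underset{j_-}\rightrightarrows}\Sigma'(S)\bigr),
\end{equation}
the coequalizer being taken in the 2-category of categories.

\subsubsection{The c-stacks $\Sigma_F$ and $\cQ$}\label{sss:Q}
Let $\Sigma(S)_F$ have the same objects as $\Sigma(S)$, with morphism sets $\bigsqcup_{n\ge0}\Mor(F^ny,y')$. The composite of $f:F^my\to y'$ and $g:F^ny'\to y''$ is $g\circ F^n(f)$. Sheafifying, one gets the lax quotient $\Sigma_F$.

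Let $\tW:=\varprojlim_F W$. The category $\cQ(S)$ consists of triples $(C,I,d)$, where $C$ is a ring $S$-scheme locally isomorphic to $\tW$, $I$ is a flat affine $C$-module scheme, and $d:I\to C$ is a \emph{quasi-ideal}, i.e., a linear map with $d(m)m'=d(m')m$. A morphism is a ring homomorphism together with a compatible semilinear map. By descent of affine schemes, $\cQ$ is a c-stack. Pulling back $(M,\xi)$ from $W$ to $\tW$ gives a morphism $\Sigma''\to\cQ$, see \S\ref{sss:proof iv}.

\subsection{Formulation of the result}

\begin{thm}[Drinfeld]\label{t:main}
(i) The morphism $F':\Sigma'\to\Sigma$ is algebraic. The c-stack $\Sigma'$ is $\MMor$-affine and strongly adic, hence formal.

(ii) The coequalizer in \eqref{e:coeq} remains a coequalizer in the $(\infty,2)$-category of $(\infty,1)$-categories. Likewise, $\Sigma''$ is the coequalizer of $j_+,j_-$ among stacks of $(\infty,1)$-categories.

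(iii) $\Sigma''$ is strongly adic, hence formal. One has $(\Sigma'')^{\rm g}=\Coeq(\Sigma\rightrightarrows(\Sigma')^{\rm g})$. Both $(\Sigma')^{\rm g}$ and $(\Sigma'')^{\rm g}$ are $\MMor$-affine. The \'etale sheafification of \eqref{e:coeq} is already $\Sigma''$.

(iv) The functors $\Sigma''(S)\to\cQ(S)$ are fully faithful.

(v) The morphism $\Sigma\to\Sigma''$ factors through an open immersion $\Sigma_F\hookrightarrow\Sigma''$.
\end{thm}

These are Theorems 5.4.5 (with Corollary 5.15.2), 8.2.2, 8.2.3, 8.4.7, and 8.5.5 of \cite{D}.

\subsection{Outline of the proof}
I know of no proof of the whole of Theorem~\ref{t:main} other than the original one, so the comparisons below are with \cite{D}.

\subsubsection{A noetherian cover}
Locally, $M$ is generated by $M_0\simeq K$ and one more element $e$, which can be normalized so that $\xi(e)=[tu]+V(1)$. Here $t,u$ are two scalars that determine $(M,\xi)$. This gives a flat cover of $\Sigma'$ by a formal $(t,u)$-plane. A pre-algebraic c-stack with such a noetherian cover is strongly adic for a general reason (Proposition~\ref{p:adic}), so \emph{one does not need to know its reduced part}.

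In \cite{D} strong adicity comes from computing $\Sigma'_{\red}$. That route passes through Cartier divisors on formal stacks (\S2.10 there), three moduli stacks of admissible modules (\S\S3.14--3.15), the geometric Frobenius (\S\S3.13, 5.11), and an auxiliary c-stack $\Sigma'_+$ (\S5.14). We use none of these, and we do not need to identify $K$ with a divided power hull.

\subsubsection{A graded category}
We introduce the category $\cE(S)$ whose objects are those of $\Sigma'(S)$ and whose morphisms are $F^n$-linear maps, $n\in\BZ$. Every morphism of positive degree factors uniquely through the map $\pi$ from \eqref{e:adm}. From this we deduce, by filling inner horns, that $\cE(S)$ is the coequalizer \eqref{e:coeq}. Statements (ii)--(v) are then read off from $\cE(S)$.

In \cite{D} the morphisms of the coequalizer are computed using the theory of lax colimits of $\infty$-categories (\S\S8.6--8.7 there), those of $\cQ(S)$ are computed separately (\S8.9), and the two answers are compared.

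\subsubsection{What is not done}
The longer route of \cite{D} also yields explicit descriptions, e.g., of $\Sigma'_{\red}$. They are not part of Theorem~\ref{t:main}, and we do not recover them.

\subsection{Relation to earlier work}

\subsubsection{The cover}
Noetherian covers of $\Sigma'$ are known. Ours is a variant of the cover by the Rees stack of a Breuil--Kisin prism \cite[Rem.~5.5.19]{Bh}; see also \cite[Rem.~2.3.35]{H} and \cite[\S3.2]{P}. The pushout \eqref{e:Mu} already occurs in \cite[\S\S3.15, 5.16]{D}. Another noetherian cover is given in \cite[\S7.6]{D}, where flatness is deduced from the description of $\Sigma'_{\red}$. The point here is that flatness has a direct proof, which makes that description unnecessary. A construction of $(\Sigma')^{\rm g}$ avoiding admissible modules is given in \cite[\S6.4]{GM}.

\subsubsection{The other ingredients}
Lemma~\ref{l:hom}(i,ii), Proposition~\ref{p:End}, and the properties of semilinear maps in Lemma~\ref{l:E} appear in some form in \cite{D}; we reprove them. The reduction of Lemma~\ref{l:hom} to homogeneous additive functions follows \cite[\S3.8]{D}, and discarding the objects of $\Sigma_-$ in Proposition~\ref{p:coeq} follows \cite[\S8.7]{D}. Filling horns by matching simplices in pairs is the method of K.~Brown \cite{Br} and S.~Moss \cite{M}. The argument of \S\ref{sss:proof ii} is J.~Lurie's, as recorded in \cite[\S8.8.2]{D}. The formula $\tW(R)=W(R^\flat)$ is standard, cf.~\cite[Lemma 3.2]{BMS}. Tilting is also used by D.~Lahoti and D.~Manam \cite{LM}, who prove the analog of (iv) with $\cQ$ replaced by ring stacks. Their theorem is neither used nor reproved here.

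\subsection{What is quoted}\label{ss:quoted}
No result of \cite{D} is used. Besides fpqc descent and textbook properties of Witt vectors \cite[Ch.~II]{Se}, we use the following general facts.

(a) A morphism of flat affine $R$-schemes is flat if it is flat modulo a nilpotent ideal of $R$, see \cite[Tag 06A5]{St}.

(b) A sheaf over $S$ which is locally on $S$ a disjoint union of relatively affine schemes is a scheme. This is a case of Gabber's descent for ind-quasi-affine morphisms \cite[Tag 0APK]{St}.

(c) Let $\cT$ be an $\infty$-category and $B\subset B'$ simplicial sets. Then $\Fun(B',\cT)\to\Fun(B,\cT)$ is a categorical fibration, and it is a trivial fibration if the inclusion is inner anodyne \cite[\S\S2.2.5, 2.3.2]{Lu}.

(d) Sheafification of presheaves of spaces is left exact, so it preserves $n$-truncated objects and morphisms \cite[\S6.2.2 and Prop.~5.5.6.16]{Lu}.

\subsection{Organization of the article}
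All computations with Witt vectors are in \S\ref{s:Witt}. The criterion for strong adicity is in \S\ref{s:adic}. Part (i) of the theorem is proved in \S\ref{s:Sigma'}. The category $\cE(S)$ is studied in \S\ref{s:E}, and parts (ii)--(v) are deduced in \S\ref{s:Sigma''}.

\section{Witt vectors}\label{s:Witt}

\subsection{A flatness lemma}

\subsubsection{Notation}
Let $x_0,x_1,\ldots$ be the coordinates on $W$. Multiplication by Teichm\"uller elements defines a grading with $\deg x_i=p^i$. The $i$-th coordinate of $F$ is homogeneous and congruent to $x_i^p$ modulo $p$. Since $p$ is nilpotent, a Witt vector $a$ is a unit if and only if $a_0$ is, hence if and only if $F(a)$ is. Define $\tau:W\to W$ by $a=[a_0]+V(\tau a)$. The identity $aV(b)=V(F(a)b)$ shows that
\begin{equation}\label{e:ak}
ak=[a_0]k\quad\text{for }a\in W,\ k\in K.
\end{equation}
It also shows that multiplication by $d\in W(S)$ is a primitive map if and only if $d_0$ is locally nilpotent and $d_1$ is invertible. We then call $d$ primitive.

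\begin{lem}\label{l:flat}
If $d$ is primitive then the morphism $W\to W$, $a\mapsto\tau(ad)$, is faithfully flat, and its fiber over $1$ consists of units. In particular (take $d=V(1)$), $F$ is faithfully flat.
\end{lem}

\begin{proof}
By \S\ref{ss:quoted}(a) we may assume that $p=d_0=0$ on $S$. Then $d=V(w)$ for a unit $w$, so $\tau(ad)=wF(a)$, and $F$ is given by $x_i\mapsto x_i^p$.
\end{proof}

\subsection{Semilinear maps}

\subsubsection{Notation}
Let $\pr_j:\tW\to W$, $j\ge0$, be the projections, so $F\pr_{j+1}=\pr_j$. They are faithfully flat. On $\tW$ the map $F$ is invertible, and $\pr_j=\pr_0F^{-j}$. We let $\tW$ act on $W$-modules through $\pr_0$. Put $\tK:=\Ker\pr_0$ and $K_j:=\Ker(F^j:W\to W)$. The maps $\pr_j$ identify $\tK$ with $\varprojlim K_j$, and each transition map $F:K_j\to K_{j-1}$ is a $K$-torsor.

\begin{lem}\label{l:hom}
(i) Every $F^n$-linear map $K\to W$ with $n>0$ is zero.

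(ii) Every linear map $K\to W$ is multiplication by $[c]$ for a unique $c\in H^0(S,\cO_S)$.

(iii) Every $F^n$-linear map $\tK\to W$ with $n\ge0$ is zero.
\end{lem}

\begin{proof}
Let $S=\Spec R$. Modulo $p$, the graded ring $\cO(K)$ is $(R/p)[x_0,x_1,\ldots]/(x_0^p,x_1^p,\ldots)$. Since base $p$ expansions are unique and $p$ is nilpotent, the part of $\cO(K)$ of degree $p^n$ is spanned by $x_n$. We claim that
\begin{equation}\label{e:claim}
\text{an additive function on $K$ of degree $p^n$, $n>0$, is zero.}
\end{equation}
Let $cx_n$ be such a function and $N=p^n$. Over $R[\varepsilon_1,\ldots,\varepsilon_N]/(\varepsilon_1^2,\ldots,\varepsilon_N^2)$ consider the point $z=[\varepsilon_1]+\ldots+[\varepsilon_N]$ of $K$. Additivity gives $cx_n(z)=0$. If $E=1+T+\ldots\in\BZ_{(p)}[[T]]$ is the Artin--Hasse series then $x\mapsto\prod_iE(x_iT^{p^i})$ takes sums of Witt vectors to products, so it takes $z$ to $\prod_j(1+\varepsilon_jT)$. The coefficient of $T^N$ is a function of $x$ of degree $N$, so on $K$ it is a multiple of $x_n$. Thus $\varepsilon_1\cdots\varepsilon_N$ is a multiple of $x_n(z)$, and $c=0$.

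If a nonzero map to $W$ is $F^n$-linear and its first nonzero coordinate is the $r$-th one, then this coordinate is additive and has degree $p^{n+r}$. So \eqref{e:claim} implies (i). In (ii) the zeroth coordinate equals $cx_0$, and after subtracting $[c]$ the same argument applies. Uniqueness of $c$ is seen on $[\varepsilon_1]$.

In (iii), the first nonzero coordinate comes from an additive function on some $K_j$. Choose $j$ minimal; then $j>0$. Since $\pr_0=F^j\pr_j$, this function on $K_j$ has degree $p^{n+r+j}$. By \eqref{e:claim} it vanishes on $K$, so it descends to $K_{j-1}$, a contradiction.
\end{proof}

\subsection{Endomorphisms of $\tW$}

\begin{prop}\label{p:End}
Every endomorphism of the ring $S$-scheme $\tW$ equals $F^n$ for a unique locally constant function $n:S\to\BZ$.
\end{prop}

\begin{proof}
For a $p$-nilpotent ring $R$ and $i\ge1$, the map $F$ sends $W(p^iR)$ into $W(p^{i+1}R)$. So it is nilpotent on the kernel of the surjection $W(R)\to W(R/p)$, and
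\[
\tW(R)=\tW(R/p)=W(R^\flat),\qquad R^\flat:=\varprojlim_{x\mapsto x^p}R/p .
\]
Hence we may assume that $S$ is an affine $\BF_p$-scheme. As $R^\flat$ is perfect, a ring endomorphism of $W(R^\flat)$ is determined by its reduction modulo $p$. It remains to show that an endomorphism of the ring scheme $R\mapsto R^\flat$ is a power of Frobenius.

Its components are functions $\varphi_j\in\cO(S)[x^{1/p^\infty}]$ with $\varphi_{j+1}^p=\varphi_j$. Multiplicativity and $\varphi_j(1)=1$ say that the coefficients of $\varphi_j$ are orthogonal idempotents with sum $1$. So $\varphi_j=x^{r/p^j}$ for a unique locally constant $r:S\to\BZ[1/p]_{\ge0}$. Additivity gives $(x+y)^r=x^r+y^r$, which forces $r$ to be an integral power of $p$.
\end{proof}

\section{C-stacks with a noetherian cover}\label{s:adic}

\subsection{A criterion}

\begin{prop}\label{p:adic}
Let $\sX$ be a pre-algebraic c-stack. Suppose there is an affine faithfully flat morphism $X=\Spf A\to\sX$, where $A$ is a noetherian adic ring. Then $\sX$ is strongly adic.
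\end{prop}

\begin{proof}
Let $X_0=\Spec A/I$, where $I$ is the largest ideal of definition. Then $Y:=X_0\times_\sX X$ is an affine scheme. The kernel $J$ of the map $A\to\cO(Y)$ given by the second projection is open. The diagonal $X_0\to Y$ shows that $J\subset I$. So $J$ is an ideal of definition. Put $Z:=\Spec A/J$.

Let us check that $Z$ is stable under the groupoid $X\times_\sX X$, i.e., that the second projection $T:=Z\times_\sX X\to X$ lands in $Z$. Since $T$ is affine and flat over $Z$ and $\cO(Z)\to\cO(Y)$ is injective, so is $\cO(T)\to\cO(Y\times_ZT)$. Thus it is enough to consider the composite $Y\times_ZT\to T\to X$. Composition in the groupoid factors this map through $Y\to X$, hence through $Z$.

By descent, $Z$ is the preimage of a closed substack $\sZ\subset\sX$. After a field extension, a field-valued point of $\sX$ lifts to $X_0$, so it lies in $\sZ$. Conversely, if a closed substack contains all field-valued points then it contains the image of the reduced scheme $X_0$, hence that of $Y$, hence that of $Z$. Therefore $\sZ=\sX_{\red}$.

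It follows that $\sX_n\times_\sX X=\Spec A/J^{n+1}$ is a scheme, so $\sX_n$ is algebraic. If $S$ is an affine scheme over $\sX$ then some power of $J$ vanishes on the affine scheme $S\times_\sX X$, so $S$ maps to some $\sX_n$. Finally, the ideal of $\sX_{\red}\times_\sX S$ in $S$ is finitely generated, because $J$ is and finite generation descends.
\end{proof}

\section{The c-stack $\Sigma'$}\label{s:Sigma'}

\subsection{The morphisms $F'$ and $j_\pm$}\label{ss:first}

\subsubsection{A vanishing statement}\label{sss:vanishing}
Parts (i) and (iii) of Lemma~\ref{l:hom} remain true if the target $W$ is replaced by any admissible module $M$. Indeed, locally $P\simeq W$ and $M_0\simeq K\subset W$; apply the lemma first to the composite with $\pi$ and then to the resulting map into $M_0$.

In particular, any $F$-linear map from $M$ to an invertible module kills $M_0$. So \eqref{e:adm} is unique and functorial in $M$. Hence admissibility is a local property, $\Sigma'$ is a c-stack, and $F\xi=\eta\pi$ for a unique linear $\eta:P\to W$. On a fiber, $\pi$ is surjective and $F$ raises the coordinates to the $p$-th power, so \emph{$\xi$ is primitive if and only if $\eta$ is}. Thus $F'$ and $j_-$ are well defined, and $F'j_-=\id$.

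\subsubsection{The substacks $\Sigma_\pm$}\label{sss:pm}
If $d$ and $ad$ are primitive then $(ad)_1=a_0^pd_1$ at each point, so $a$ is a unit. Hence the full subcategory $\Sigma(S)\subset\Sigma'(S)$ is a groupoid.

A morphism $(M,\xi)\to j_-(P',\eta')$ is an $F$-linear map $g:M\to P'$ with $\eta'g=F\xi$. By \S\ref{sss:vanishing}, this is the same as a morphism $F'(M,\xi)\to(P',\eta')$. So $j_-$ is right adjoint to $F'$ and is fully faithful. Let $\Sigma_\pm\subset\Sigma'$ be the essential image of $j_\pm$. Then $(M,\xi)$ lies in $\Sigma_-$ if and only if the unit $(\pi,\xi):M\to P\times_WW$ is invertible, i.e., if and only if $\xi:M_0\to K$ is.

\subsection{Frames}

\begin{defin}
Let $(M,\xi)\in\Sigma'(S)$. A \emph{generator} is an element $e\in M$ such that $\pi(e)$ is a basis of $P$. A \emph{frame} is a pair $(i,e)$, where $i:K\iso M_0$ is a linear isomorphism and $e$ is a generator with $\tau(\xi(e))=1$.
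\end{defin}

\subsubsection{Classification of framed objects}\label{sss:framed}
Given a frame, Lemma~\ref{l:hom}(ii) provides unique functions $t,u$ on $S$ such that
\begin{equation}\label{e:tu}
\xi(i(k))=[t]k,\qquad ke=i([u]k)\qquad(k\in K).
\end{equation}
Applying $\xi$ to the second formula and using \eqref{e:ak}, we get $\xi(e)_0=tu$. So $\xi(e)=[tu]+V(1)$. By \eqref{e:adm}, the map $(a,k)\mapsto ae+i(k)$ identifies $(M,\xi)$ with the pair
\begin{equation}\label{e:Mu}
M_u:=(W\oplus K)/\{(k,-[u]k)\,|\,k\in K\},\qquad \xi_{t,u}(a,k):=a\cdot([tu]+V(1))+[t]k .
\end{equation}

Conversely, let $t,u$ be arbitrary. The map $(a,k)\mapsto F(a)$ makes $M_u$ a $K$-torsor over $W$, so $M_u$ is an affine scheme over $S$ and an admissible module. The map $\xi_{t,u}$ is well defined by \eqref{e:ak}. The corresponding $\eta$ is $F([tu]+V(1))$, which is primitive if and only if $tu$ is locally nilpotent.

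Thus framed objects are classified by $X:=\Spf A$, where $A$ is the $(p,tu)$-adic completion of $\BZ[t,u]$. Forgetting the frame, we get a morphism $\rho:X\to\Sigma'$.

\begin{prop}\label{p:cover}
The morphism $\rho$ is affine and faithfully flat.
\end{prop}

\begin{proof}
The base change of $\rho$ via $(M,\xi):S\to\Sigma'$ is the functor of frames. By Lemma~\ref{l:hom}(ii), the choices of $i$ form a $\BG_m$-torsor. The scheme $G$ of generators is an $M_0$-torsor over the $W^\times$-torsor of bases of $P$, so it is affine and faithfully flat over $S$. We have to prove faithful flatness of the closed subscheme $G_1\subset G$ given by $\tau(\xi(e))=1$.

For $e\in G$ the Witt vector $F(\xi(e))=\eta(\pi(e))$ is primitive, so $\xi(e)$ is primitive. By Lemma~\ref{l:flat}, the scheme
\[
\{(a,e)\in W\times_SG\,|\,\tau(a\,\xi(e))=1\}
\]
is faithfully flat over $G$, and $a$ is a unit on it. The map $(a,e)\mapsto(a,ae)$ identifies this scheme with $W^\times\times_SG_1$. So $W^\times\times_SG_1$ is faithfully flat over $S$, and therefore so is $G_1$.
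\end{proof}

\begin{cor}\label{c:open}
The morphisms $j_\pm$ are affine open immersions with disjoint images.
\end{cor}

\begin{proof}
Since $tu$ is locally nilpotent, it suffices to show that $\rho^{-1}(\Sigma_-)$ and $\rho^{-1}(\Sigma_+)$ are the loci $t\ne0$ and $u\ne0$. For $\Sigma_-$ this follows from \S\ref{sss:pm}. If $u$ is a unit then $M_u\simeq W$. Conversely, if $M=W$ then $M_0=K$ and $F(e)$ is a unit, so $e$ is a unit, and $u$ is a unit by \eqref{e:tu}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(i)}

\subsubsection{$\MMor$-affineness and strong adicity}
Let $(M,\xi),(M',\xi')\in\Sigma'(S)$. Affineness is local on $S$, so we may choose frames $(i,e)$, $(i',e')$, with parameters $(t,u)$, $(t',u')$. By Lemma~\ref{l:hom}(ii), there is a morphism $\nu:M'\to\BA^1$ such that $km=i'([\nu(m)]k)$ for $k\in K$, $m\in M'$. By the same lemma and \eqref{e:Mu}, a morphism $f:(M,\xi)\to(M',\xi')$ amounts to the element $m=f(e)$ and the scalar $\lambda$ with $fi=i'[\lambda]$, subject to
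\[
\nu(m)=\lambda u,\qquad \xi'(m)=\xi(e),\qquad \lambda t'=t .
\]
These equations define a closed subscheme of $M'\times\BA^1$. So $\Sigma'$ is $\MMor$-affine. It is strongly adic by Propositions~\ref{p:adic} and~\ref{p:cover}.

\subsubsection{Algebraicity of $F'$}
Let $(P,\eta)\in\Sigma(S)$. The c-stack $\Sigma'\times_\Sigma S$ is pre-algebraic, being a fiber product of pre-algebraic c-stacks. It has the faithfully flat cover $X\times_\Sigma S$, which parametrizes pairs $(t,u)$ together with a basis $b$ of $P$ such that $\eta(b)=[tu]^p+p$. This equation forces $tu$ to be locally nilpotent. So the cover is a closed subscheme of the product of $\BA^2$ and the scheme of bases of $P$. \qed

\section{The graded category $\cE(S)$}\label{s:E}

\subsection{Definition and properties}

\subsubsection{Definition of $\cE(S)$}
For $x=(M,\xi)\in\Sigma'(S)$ let $\tM:=M\times_{W,\pr_0}\tW$, and let $\tilde\xi:\tM\to\tW$ be the projection. Note that $\tM$ is an extension of $M$ by $\tK$.

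The category $\cE(S)$ has the same objects as $\Sigma'(S)$. A morphism $x\to x'$ consists of an integer $n$, called its \emph{degree}, and an $F^n$-linear map $\tilde f:\tM\to\tM'$ such that $\tilde\xi'\tilde f=F^n\tilde\xi$. Degrees add under composition.

If $n\ge0$ then each $F^n$-linear map $f:M\to M'$ with $\xi'f=F^n\xi$ gives a morphism $(f,F^n)$ of degree $n$. For instance, put $\Phi:=j_+F'$. Then the map $\pi$ from \eqref{e:adm} gives a morphism
\[
\pi_x:x\to\Phi x
\]
of degree $1$, natural in $x\in\Sigma'(S)$.

\begin{lem}\label{l:E}
(i) The morphisms of degree $0$ are those of $\Sigma'(S)$.

(ii) Every morphism of positive degree with source $x$ can be uniquely written as $g\circ\pi_x$.

(iii) If $x\in\Sigma_-(S)$ then $\pi_x$ is an isomorphism.

(iv) The target of a morphism of negative degree lies in $\Sigma_-(S)$.
\end{lem}

\begin{proof}
Let $\tilde f:x\to x'$ have degree $n\ge0$. By \S\ref{sss:vanishing}, the composite $\tK\to\tM\to\tM'\to M'$ is zero. So $\tilde f=(f,F^n)$ for a unique $f$ as above. This proves (i). If $n>0$ then $f$ kills $M_0$, again by \S\ref{sss:vanishing}. This proves (ii).

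If $x=j_-(P,\eta)$ then $\tM=\{(b,a)\in P\times\tW\,|\,\eta(b)=\pr_0(Fa)\}$ and $\pi_x(b,a)=(b,Fa)$. As $F$ is invertible on $\tW$, we get (iii).

Suppose $\tilde f:x\to x'$ has degree $-n<0$ and $x'\notin\Sigma_-(S)$. After base change to a suitable field, $x'$ has a frame with $t=0$, so $\xi'(M')\subset V(W)$ by \eqref{e:Mu}. For $k\in\tK\subset\tM$, the map $\xi'$ takes the $M'$-component of $\tilde f(k)$ to $\pr_0F^{-n}k=\pr_nk$. Hence $K_n\subset V(W)$. This is absurd, since $[\varepsilon]\in K_n$ whenever $\varepsilon^2=0$.
\end{proof}

\subsubsection{The gluing isomorphism}\label{sss:gluing}
For $y\in\Sigma(S)$ we have $\Phi j_-y=j_+y$. So Lemma~\ref{l:E}(iii) gives a natural isomorphism $j_-y\iso j_+y$ of degree $1$.

\begin{cor}\label{c:iso}
Let $S\ne\emptyset$. Every isomorphism in $\cE(S)$ has degree $0$ or $\pm1$. An object is the target of an isomorphism of degree $\pm1$ if and only if it lies in $\Sigma_\pm(S)$.
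\end{cor}

\begin{proof}
Let $g\pi_x:x\to x'$ be an isomorphism of degree $n>0$. Lemma~\ref{l:E}(iv), applied to its inverse, gives $x\in\Sigma_-(S)$. So $\pi_x$ and $g$ are invertible. Since $\Phi x\notin\Sigma_-(S)$, the degree $1-n$ of $g^{-1}$ is non-negative. Thus $n=1$ and $x'\in\Sigma_+(S)$. For $n<0$, pass to inverses. The ``if'' part is \S\ref{sss:gluing}.
\end{proof}

\subsection{$\cE(S)$ as a coequalizer}

\begin{prop}\label{p:coeq}
The functor $\Sigma'(S)\to\cE(S)$ and the gluing isomorphism exhibit $\cE(S)$ as the coequalizer of $j_+,j_-$, both in the 2-category of categories and in the $(\infty,2)$-category of $(\infty,1)$-categories. Moreover, $\cE(S)^{\rm g}=\Coeq(\Sigma(S)\rightrightarrows\Sigma'(S)^{\rm g})$.
\end{prop}

\begin{proof}
If $S=\emptyset$ then $\Sigma(S)$ and $\Sigma'(S)$ are points and $\cE(S)=B\BZ$, as required. Let $S\ne\emptyset$. Choose skeleta $\cD\subset\Sigma(S)$ and $\cC\subset\Sigma'(S)$ so that $j_\pm$ are isomorphisms of $\cD$ onto disjoint full subcategories $\cC_\pm\subset\cC$. Using isomorphisms of degree $0$, arrange that $\Phi x\in\cC_+$ for $x\in\cC$.

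Let $\cA\subset\cE(S)$ be the full subcategory on the objects of $\cC\setminus\cC_-$. It is equivalent to $\cE(S)$ by \S\ref{sss:gluing}, and all its morphisms have degree $\ge0$ by Lemma~\ref{l:E}(iv). In particular, $\cA^{\rm g}=(\cC\setminus\cC_-)^{\rm g}$. This gives the last assertion, because $\cC^{\rm g}=\cA^{\rm g}\sqcup j_-(\cD)$ and $j_+$ lands in the first summand.

\emph{Step 1: the simplicial coequalizer.} Let $B$ be the coequalizer of the nerves $N\cD\rightrightarrows N\cC$ in simplicial sets. Since $N\cD\sqcup N\cD\to N\cC$ is injective, \S\ref{ss:quoted}(c) shows that for any $\infty$-category $\cT$ (in particular, for any category) $\Fun(B,\cT)$ is the homotopy equalizer of $\Fun(\cC,\cT)\rightrightarrows\Fun(\cD,\cT)$.

Replacing each $j_-y$ by $j_+y$ via the gluing isomorphism gives a functor $\cC\to\cA$ and then a map $B\to N\cA$. The simplices of $B$ correspond to the chains in $\cC$ not contained in $\cC_-$. A chain that enters $\cC_-$ stays there, by Lemma~\ref{l:E}(iii,iv). Also, $\cC$-morphisms $x\to j_-y$ correspond bijectively to morphisms $x\to j_+y$ of degree $1$. So $B\to N\cA$ is injective, and its image consists of
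\begin{itemize}
\item the chains of total degree $0$;
\item the chains of total degree $1$ in which all vertices after the arrow of degree $1$ lie in $\cC_+$.
\end{itemize}
By \S\ref{ss:quoted}(c), it remains to show that $B\subset N\cA$ is inner anodyne.

\emph{Step 2: matching the missing simplices.} Let $\sigma=(x_0\to\ldots\to x_n)$ be a nondegenerate simplex of $N\cA$ outside $B$, and let $x_{i-1}\to x_i$ be its first arrow of positive degree. Call $\sigma$ \emph{split} if this arrow is $\pi_{x_{i-1}}$, and \emph{unsplit} otherwise. In a split simplex this arrow is not the last one, since $\sigma\notin B$. If $\sigma$ is unsplit, Lemma~\ref{l:E}(ii) refines it to
\[
\sigma^+=(x_0\to\ldots\to x_{i-1}\overset{\pi}\longrightarrow\Phi x_{i-1}\overset{g}\longrightarrow x_i\to\ldots\to x_n),\qquad g\ne\id .
\]
Inserting the vertex $\Phi x_{i-1}\in\cC_+$ does not affect membership in $B$. By uniqueness of $g$, the map $\sigma\mapsto\sigma^+$ is a bijection from unsplit $n$-simplices to split $(n+1)$-simplices. Moreover, $\sigma=d_i\sigma^+$ is an inner face.

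\emph{Step 3: filling horns.} Adjoin the pairs $(\sigma,\sigma^+)$ to $B$ in the lexicographic order of the triples $(n,\ \text{total degree},\ i)$. When the turn of $\sigma$ comes, the only simplices of dimension $\le n$ still missing are unsplit $n$-simplices. Consider a face $d_j\sigma^+$ with $j\ne i$.
\begin{itemize}
\item If $j\ne i-1$, its first arrow of positive degree is still $\pi_{x_{i-1}}$, so it is not unsplit.
\item If $j=i-1>0$, it has the same total degree as $\sigma$ and a smaller $i$.
\item If $j=i-1=0$, it has a smaller total degree.
\end{itemize}
In each case the face is already present. So adjoining $(\sigma,\sigma^+)$ is a pushout along the inner horn $\Lambda^{n+1}_i\subset\Delta^{n+1}$.
\end{proof}

\section{The c-stack $\Sigma''$}\label{s:Sigma''}

\subsection{Morphisms in $\Sigma''$}

\subsubsection{The sheaves $\MMor^n$}\label{sss:Morn}
The category $\cE(S)$ and the gluing isomorphism are compatible with base change. So by Proposition~\ref{p:coeq}, \emph{$\Sigma''$ is the sheafification of $\cE$.}

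For $x,x'\in\Sigma'(S)$ let $\MMor^n(x,x')$ be the sheaf of morphisms of degree $n$. It is a scheme affine over $S$. Indeed, if $n\ge0$ then it equals $\MMor_{\Sigma'}(\Phi^nx,x')$ by Lemma~\ref{l:E}(i,ii). If $n<0$ then by Lemma~\ref{l:E}(iii,iv) it is the restriction of $\MMor^{n+1}(x,\Phi x')$ to the locus where $x'\in\Sigma_-$, and we conclude by Corollary~\ref{c:open} and descending induction on $n$. Sheafifying the morphism sets of $\cE$, we get
\begin{equation}\label{e:Mor}
\MMor_{\Sigma''}(x,x')=\bigsqcup_{n\in\BZ}\MMor^n(x,x'),
\end{equation}
a disjoint union of schemes. The \'etale sheafification gives the same answer.

\begin{lem}\label{l:etale}
The morphism $\Sigma'\to\Sigma''$ is affine, \'etale, and surjective.
\end{lem}

\begin{proof}
By descent, it suffices to consider $\Sigma'\times_{\Sigma''}S$ when $S\to\Sigma''$ comes from some $x\in\Sigma'(S)$. A point of this fiber product is an object $x'$ of $\Sigma'$ with a $\Sigma''$-isomorphism $x'\to x$. By Lemma~\ref{l:E}(i), there is exactly one morphism between two such points if the degrees of the two isomorphisms agree (as locally constant functions), and none otherwise. By Corollary~\ref{c:iso}, the fiber product is therefore $S\sqcup S_+\sqcup S_-$, where $S_\pm\subset S$ is the preimage of $\Sigma_\pm$. Now apply Corollary~\ref{c:open}.
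\end{proof}

\subsection{End of the proof of Theorem~\ref{t:main}}

\subsubsection{Proof of (ii)}\label{sss:proof ii}
The first assertion is Proposition~\ref{p:coeq}. It implies that the coequalizer among stacks of $(\infty,1)$-categories is the $\infty$-categorical sheafification of $\cE$. View $(\infty,1)$-categories as complete Segal spaces $T_\bullet$. The Segal and completeness conditions involve only finite limits, so by \S\ref{ss:quoted}(d) sheafification is computed levelwise. Ordinary categories are those $T_\bullet$ for which $T_1\to T_0\times T_0$ is $0$-truncated, and this condition is preserved as well. So the $\infty$-categorical sheafification of $\cE$ is the ordinary one.

\subsubsection{Proof of (iii)}
Objects of $\Sigma''$ locally come from $\Sigma'$. So $\Sigma''$ is pre-algebraic by \eqref{e:Mor} and \S\ref{ss:quoted}(b). The composite $X\to\Sigma'\to\Sigma''$ is affine and faithfully flat, so $\Sigma''$ is strongly adic by Proposition~\ref{p:adic}.

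Sheafification commutes with passing to underlying groupoids. So the formula for $(\Sigma'')^{\rm g}$ follows from the last assertion of Proposition~\ref{p:coeq}.

Isomorphisms $x\to x'$ of degree $n$ form a closed subscheme of $\MMor^n(x,x')\times_S\MMor^{-n}(x',x)$. Taking $n=0$, we see that $(\Sigma')^{\rm g}$ is $\MMor$-affine. By Corollary~\ref{c:iso} only three values of $n$ contribute, so $(\Sigma'')^{\rm g}$ is $\MMor$-affine too.

The functor from the \'etale sheafification of $\cE$ to $\Sigma''$ is fully faithful by \S\ref{sss:Morn} and essentially surjective by Lemma~\ref{l:etale}.

\subsubsection{Proof of (iv)}\label{sss:proof iv}
Each $(M,\xi)\in\Sigma'(S)$ is a quasi-ideal. Indeed, in terms of a local frame one has
\[
\xi(e)\,i(k)=i([tu]k)=\xi(i(k))\,e,\qquad \xi(i(k))\,i(k')=i([t]kk')=\xi(i(k'))\,i(k).
\]
Hence $(\tM,\tilde\xi)$ is a quasi-ideal in $\tW$. It is flat over $S$ because $\tM\to M\to P\to S$ are flat. So we have a functor $\cE(S)\to\cQ(S)$, which takes $x$ to $(\tW,\tM,\tilde\xi)$ and $(n,\tilde f)$ to $(F^n,\tilde f)$. Its sheafification is the morphism $\Sigma''\to\cQ$ of \cite[\S8.4.6]{D}.

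Full faithfulness can be checked locally, hence on objects $x,x'\in\Sigma'(S)$. By Proposition~\ref{p:End}, the sheaf of morphisms between their images in $\cQ$ is the right-hand side of \eqref{e:Mor}.

\subsubsection{Proof of (v)}
Let $S\ne\emptyset$ and $y,y'\in\Sigma(S)$. By Lemma~\ref{l:E}, every $\cE(S)$-morphism $j_+y\to j_+y'$ can be uniquely written as $j_+(f)\circ\pi^n$, where $n\ge0$, $f\in\Mor(F^ny,y')$, and $\pi^n$ is the composite of $n$ successive morphisms $\pi_x$. Naturality of $\pi_x$ shows that these morphisms compose as in \S\ref{sss:Q}. So $\Sigma(S)_F$ is a full subcategory of $\cE(S)$, and $\Sigma_F$ is a substack of $\Sigma''$ through which $\Sigma\to\Sigma''$ factors. By Corollary~\ref{c:iso}, its preimage in $\Sigma'$ is the open substack $\Sigma_+\cup\Sigma_-$. By Lemma~\ref{l:etale} and descent, $\Sigma_F$ is open in $\Sigma''$. \qed

\end{document}
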